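\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\sloppy
\title[The singular Frobenius theorem on graded manifolds]{The Frobenius theorem for singular distributions on graded manifolds}
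\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Graded manifolds, Frobenius theorem, singular Pfaffian systems}
\subjclass{58A50, 58A30, 58A17, 53C12}

\begin{abstract}
This paper extends the Frobenius theorem for $\bN$-graded and $\bZ$-graded manifolds to distributions with singularities. We consider the kernel of finitely many homogeneous $1$-forms that are independent outside codimension three and whose pullbacks to the body have constant rank. If it is involutive, we show that the forms can locally be replaced by exact ones. For every choice of degrees we find the least codimension for which this is true, and on $\bN$-manifolds we determine when the condition on the body can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many structures in differential geometry, among them Lie algebroids \cite{Vai} and Courant algebroids \cite{Roy}, are encoded by manifolds whose coordinates carry degrees. Forming quotients of such structures calls for a graded Frobenius theorem. For $\bN$-manifolds, where all degrees are non-negative, one was proved by Bursztyn, Cueca and Mehta \cite[Thm.~6.4]{BCM}: an involutive distribution has a local frame of coordinate vector fields. Their theorem has since been extended to supermanifolds with a homogeneity structure by Grabowska and Grabowski \cite{GG} and by Grabowski and L\'opez-Gord\'on \cite{GL}, and to $\bZ$-graded manifolds by \v{S}molka and Vysok\'y \cite[Thm.~2.8]{SV}. All these results assume constant rank, and the singular case is described in \cite[\S 1]{SV} as unexplored.

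Constant rank is a severe restriction in graded geometry. For instance, if a function is at least quadratic in the coordinates of nonzero degree, its differential vanishes along the whole body. This paper has two aims: to prove a Frobenius theorem that allows such singularities, and to find exactly how large they may be.

For the first aim, let $\cM$ be a smooth $\bZ$-graded manifold (for example an $\bN$-manifold) with body $M$. Let $\cD$ be the common kernel of homogeneous $1$-forms $\omega_1,\ldots,\omega_q$, of arbitrary degrees $k_1,\ldots,k_q$. Assume that
\begin{itemize}
\item[(i)] the locus where the $\omega_a$ are dependent has codimension at least $3$ at a point $o\in M$, as measured on Taylor series (Def.~\ref{def:codim});
\item[(ii)] the pullbacks of the $\omega_a$ to $M$ span a subbundle of $T^*M$, say of rank $r$.
\end{itemize}
Condition (ii) only concerns the forms of degree zero, and is empty if there are none. We prove in Theorem~\ref{thm:main} that $\cD$ is involutive near $o$ if and only if there are homogeneous functions $f_a$ near $o$ with
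\begin{equation}\label{eq:goal}
\langle\omega_1,\ldots,\omega_q\rangle=\langle df_1,\ldots,df_q\rangle .
\end{equation}
Every homogeneous function annihilated by $\cD$ is then a function of the $f_a$, in a unique way. When the singular locus is empty this is the local Frobenius theorem of \cite{BCM,SV}, see Corollary~\ref{cor:regular}.

\begin{remark}
The model for this result is Malgrange's theorem \cite{Mal1,Mal2}, which derives \eqref{eq:goal} from (i) for germs of holomorphic forms on an ordinary complex manifold. That theorem is false for smooth forms, see Moussu \cite{Mou}. From these works we take the strategy of combining a division lemma of de Rham--Saito type \cite{Sai} with the algorithm of Godbillon and Vey \cite{GV}. Here the division has to be carried out with odd variables and with smooth coefficients, whose singularities need not be isolated. Division of smooth forms was studied by Jakubczyk \cite{Jak} under a depth hypothesis in the ring of smooth germs. In \S\ref{S:koszul} we derive the depth that we need from (i). Malgrange's convergence argument is replaced by a filtration argument, which is where (ii) enters.
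\end{remark}

For the second aim, we show in Theorem~\ref{thm:optimal} that the least number that can replace $3$ in (i) is
$$
\begin{cases}
2&\text{if $k_{r+1},\ldots,k_q$ are odd, and either $r\leq 1$ or there is no resonance,}\\
3&\text{otherwise.}
\end{cases}
$$
Here $q>r$, the forms are ordered so that $k_1=\cdots=k_r=0$, and a resonance is a relation $k_a=\sum_{b\in B}k_b$ with $B\subseteq\{r+1,\ldots,q\}$ and $|B|\geq2$. The value $2$ is an effect of the odd variables. Condition (ii) cannot simply be omitted, even if the forms of degree zero are exact (Example~\ref{ex:holonomy}). On $\bN$-manifolds, Theorem~\ref{thm:body} gives the exact property of the degree zero forms that can take its place. As a consequence, (ii) is superfluous on $\bN$-manifolds when the coefficients are real analytic (Corollary~\ref{cor:analytic}).

\section{Graded manifolds and Pfaffian systems}

In this section we fix conventions and introduce the singular distributions to be studied. All questions are local, so we work in a chart $U$ around a point $o$ of the body.

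\subsection{Functions and forms}

We use $\bZ$-graded manifolds in the sense of \cite{Vys,SV}. There are finitely many coordinates $z=(x,p,\theta)$. The $x$ are coordinates on $U$ centered at $o$, the $p$ have nonzero even degrees, and the $\theta$ have odd degrees. We write $\xi=(p,\theta)$. A function of degree $k$ is a formal power series in $\xi$, with coefficients in $C^\infty(U)$, all of whose monomials have degree $k$. If all $\xi$ have positive degree, such a series is a polynomial and $\cM$ is an $\bN$-manifold as in \cite{BCM}.

Differential forms are polynomials in the $dz^i$ with functions as coefficients. We set $|dz^i|=|z^i|$, and signs are governed by the rule that an $l$-form of degree $k$ has parity $k+l$. Thus $d$ is an odd derivation that preserves degrees. Let $\hO^l(U)$ be the product over all $k$ of the spaces of $l$-forms of degree $k$. It is a free module of finite rank over the commutative ring
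$$
R(U)=C^\infty(U)[[p]].
$$

\subsection{Pfaffian systems}

A \emph{Pfaffian system} is a tuple $\omega=(\omega_1,\ldots,\omega_q)$ of homogeneous $1$-forms, with $|\omega_a|=k_a$, considered up to invertible homogeneous changes of generators. It generates a module $\cP$ of $1$-forms and an ideal $(\omega)$ in the algebra of forms. Its \emph{distribution} is the sheaf
$$
\cD=\{X \mid \iota_X\omega_1=\cdots=\iota_X\omega_q=0\}.
$$

\begin{definition}
The system $\omega$ is \emph{involutive} if, near $o$, the sheaf $\cD$ is closed under brackets. It is \emph{integrable} if, near $o$, the module $\cP$ is generated by differentials of homogeneous functions.
\end{definition}

For homogeneous $X,Y$ in $\cD$, Cartan's formula gives
\begin{equation}\label{eq:cartan}
\iota_{[X,Y]}\omega_a=\pm\,\iota_X\iota_Y d\omega_a .
\end{equation}
So $\omega$ is involutive if all $d\omega_a$ lie in $(\omega)$, and in particular if it is integrable.

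Take the matrix of coefficients of the $\omega_a$ with respect to the $dz^i$, and set $\theta=0$ in its entries. Its $q\times q$ minors $\Delta_1,\Delta_2,\ldots$ are homogeneous elements of $R(U)$. They generate the \emph{singular ideal} $I\subseteq R(U)$.

\begin{definition}\label{def:codim}
The \emph{singular codimension} $\codim_o\omega$ is the height of the ideal of $\bR[[x,p]]$ generated by the Taylor series of the $\Delta_i$ at $o$. It is $\infty$ if this is the unit ideal. We say that $\omega$ has \emph{body rank} $r$ if the pullbacks of the $\omega_a$ to $M$ span a subbundle of rank $r$ of $T^*M$ near $o$.
\end{definition}

Neither notion depends on the coordinates or the generators, since a change of these multiplies the matrix by invertible matrices. For analytic coefficients, $\codim_o\omega$ is the codimension of the germ of the complex zero set of $I$.

\begin{example}[Regular distributions]\label{ex:regular}
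A distribution in the sense of \cite{BCM,SV} is locally spanned by part of a homogeneous frame of vector fields. It is the kernel of the complementary part of the dual coframe. This system has singular codimension $\infty$, and its body rank is the number of its generators of degree zero. \hfill$\diamond$
\end{example}

\begin{example}[Singularities along the body]
A pseudo-Riemannian metric on $M$ defines the function $f=\sum g^{ij}p_ip_j$ on $T^*[2]M$. The system $df$ is singular at every point of $M$. Its singular ideal is generated by the $p_i$, so it has singular codimension $\dim M$ and body rank $0$. \hfill$\diamond$
\end{example}

\begin{example}[Low codimension]\label{ex:low}
Take coordinates $v,e$, with either $|v|=0$ and $|e|=k\neq0$, or $|v|=2$ and $|e|=-2$. The form
$$
\omega=v\,de-dv\,e
$$
has degree $k$ in the first case and $0$ in the second, and its body rank is $0$. Its singular codimension is $1$ if $e$ is odd and $2$ if $e$ is even. Since $v\,d\omega=2\,dv\,\omega$ and $v$ is not a zero divisor, $\omega$ is involutive by \eqref{eq:cartan}. At the origin $\omega$ vanishes and $d\omega=2\,dv\,de$ does not, so $g\omega$ can be closed only if $g$ vanishes there. Hence $\omega$ is not integrable. \hfill$\diamond$
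\end{example}

\begin{example}[Holonomy]\label{ex:holonomy}
The following adapts a classical construction, cf.\ \cite{Mou}. On $\bR^3$ let $h=x_1^2+x_2^2-x_3^2$ and
$$
\eta=\varphi(h)\,\frac{x_1dx_2-x_2dx_1}{x_1^2+x_2^2},
$$
where $\varphi(h)=\exp(-1/h)$ for $h>0$, and $\eta=0$ where $h\leq0$. This form is smooth because $x_1^2+x_2^2\geq h$, and for the same reason $d\eta\in(dh)$. Add a coordinate $e$ of degree $1$. The system $(dh,\,de-\eta e)$ is involutive and has singular codimension $3$. If $d(ge)\in\cP$, then $dg+g\eta\in(dh)$. On each small circle $\{x_3=0,\ h=\varepsilon\}$ the integral of $\eta$ is nonzero, so $g$ vanishes on it. Thus $g(0)=0$, and the system is not integrable. \hfill$\diamond$
\end{example}

We call an element of an $R(U)$-module \emph{torsion} if it is killed by a power of each $\Delta_i$.

\begin{lemma}\label{lem:generic}
\textup{(a)} After inverting a minor $\Delta$, the algebra of forms is freely generated over the functions by the $\omega_a$ and by those $dz^i$ whose coefficients do not enter $\Delta$.

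\textup{(b)} A homogeneous $1$-form that annihilates $\cD$ is torsion modulo $(\omega)$. If $\omega$ is involutive, then each $d\omega_a$ is torsion modulo $(\omega)$.
\end{lemma}

\begin{proof}
Once $\Delta$ is inverted, the corresponding square matrix of coefficients is invertible modulo the nilpotent ideal $(\theta)$, hence invertible. This gives (a). Let $X_i$ be the elements of the dual basis that correspond to the remaining $dz^i$. After multiplication by a high power of $\Delta$ they come from homogeneous vector fields in $\cD$. By (a), a localized $1$-form lies in $(\omega)$ if it is killed by all $\iota_{X_i}$, and a localized $2$-form does if it is killed by all $\iota_{X_i}\iota_{X_j}$. Together with \eqref{eq:cartan} this gives (b).
\end{proof}

\section{Division}

In this section we show that the denominators in Lemma~\ref{lem:generic} can be removed when the singular codimension is large enough.

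\subsection{Koszul complexes with smooth coefficients}\label{S:koszul}

For commuting operators $P=(P_1,\ldots,P_c)$ on a module $E$, let $H^l(P;E)$ be the cohomology of the Koszul complex $E\otimes\wedge^\bullet(e_1,\ldots,e_c)$, with differential $D=\sum_iP_i\,e_i\wedge$. We begin with monic polynomials in separate variables. The induction requires weighted spaces.

Let $y=(y_1,\ldots,y_c)$ be divided into \emph{real} variables $y'$ and \emph{formal} variables $y''$. Let $V$ be an open subset of a Euclidean space, and let $w:V\to[1,\infty)$ be a function. A smooth complex function on $V$ is \emph{moderate} if each of its derivatives, including the function itself, is $O(w^N)$ for some $N$. Let $\cS(V,w)$ be the Fr\'echet space of formal series $g=\sum_\beta g_\beta(y',v)(y'')^\beta$, with smooth complex coefficients, for which all the seminorms
$$
\max_{|\alpha|,|\beta|\leq N}\ \sup_{|y'|\leq N,\ v\in V}\ w(v)^N\,|\partial^\alpha g_\beta(y',v)|
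$$
are finite. Polynomials in $y$ with moderate coefficients act continuously on it.

\begin{lemma}\label{lem:monic}
Let $P_i=y_i^{d_i}+\sum_{j=1}^{d_i}a_{ij}(v)\,y_i^{d_i-j}$, for $i=1,\ldots,c$, have bounded moderate coefficients. Then $H^l(P;\cS(V,w))=0$ for $l<c$.
\end{lemma}

\begin{proof}
We use induction on $\sum d_i$, for all $(V,w)$ at once. If some $P_i$ acts invertibly the complex is exact, so we may assume that all $d_i\geq1$. Translating a real variable by a bounded moderate real function is an automorphism of $\cS=\cS(V,w)$. So we may assume that $\operatorname{Re}a_{i1}=0$ whenever $y_i$ is real. Let $\bA$ be the real vector space of coefficient tuples with this property, and regard $a=(a_{ij})$ as a map $V\to\bA$. Put
$$
V'=\{a\neq0\},\qquad w'=w\,(1+|a|^{-1}),
$$
and let $\|\cdot\|_N$ denote the seminorms of $\cS(V',w')$. Extension by zero embeds $\cS(V',w')$ in $\cS$, because all derivatives of its elements are $O(|a|^N)$ for every $N$. Let $g$ be a cocycle of degree $l<c$ with values in $\cS$.

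\smallskip
\noindent\emph{Step 1: $g$ is cohomologous to a cocycle with values in $\cS(V',w')$.}
Let $D_0$ be the Koszul differential of $(y_1^{d_1},\ldots,y_c^{d_c})$. Let $Q_i:\cS\to\cS$ subtract the Taylor polynomial of order $d_i-1$ at $y_i=0$ and then divide by $y_i^{d_i}$. Write $\iota_i$ for the contraction dual to $e_i$, and set
$$
\pi_i=(1-y_i^{d_i}Q_i)\,e_i\iota_i,\qquad H=\sum_i\pi_1\cdots\pi_{i-1}Q_i\iota_i .
$$
The anticommutator of $D_0$ and $Q_i\iota_i$ is $1-\pi_i$. Hence $D_0H+HD_0=1-\pi_1\cdots\pi_c$, which is the identity in degree $l$.

Let $J$ be the ideal of moderate functions generated by the real components of $a$. The operator $H$ commutes with moderate functions, and $D-D_0$ has coefficients in $J$. So $DH+HD=1-\Lambda$ in degree $l$, where $\Lambda$ raises the $J$-adic order. The cochains $u_j=H\Lambda^jg$ have values in $J^j\cS$, the $\Lambda^jg$ are cocycles, and
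$$
g=D(u_0+\cdots+u_j)+\Lambda^{j+1}g .
$$

We sum the $u_j$ as in Borel's lemma. Let $\chi$ be a compactly supported smooth function on $\bA$ that equals $1$ near $0$. A derivative of order $m$ of $\chi(a/\varepsilon)$ is $O(|a|^{-m}w^{N})$ for some $N$, uniformly in $\varepsilon\leq1$. A derivative of order $m\leq j$ of a coefficient of $h\in J^j\cS$ is $O(|a|^{j-m}w^{-N})$ for every $N$, when $y'$ is bounded. It follows that
$$
\|h\|_N<\infty\quad\text{and}\quad\|\chi(a/\varepsilon)h\|_N=O(\varepsilon)\qquad\text{if } j>2N .
$$
Also, $(1-\chi(a/\varepsilon))h\in\cS(V',w')$ for every $h\in\cS$.

Choose $\varepsilon_j$ so that $\|\chi(a/\varepsilon_j)u_j\|_N\leq2^{-j}$ whenever $j>2N$. For such $j$, the derivatives of order at most $N$ of this term vanish outside $V'$. Therefore $u=\sum_j\chi(a/\varepsilon_j)u_j$ converges in $\cS$, and $\|u-\sum_{j\leq2N}u_j\|_N<\infty$. For every $N$ we have
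$$
g-Du=\Lambda^{2N+1}g-D\Big(u-\sum_{j\leq2N}u_j\Big).
$$
Given $m$, we have $\|Dh\|_m\leq C\|h\|_N$ for large $N$, so $\|g-Du\|_m$ is finite. Outside $V'$ we have $u=u_0$ and $\Lambda g=0$, so $g-Du$ vanishes there. This completes Step 1.

\smallskip
\noindent\emph{Step 2: $H^l(P;\cS(V',w'))=0$.}
Rescaling the roots gives an action $a_{ij}\mapsto\lambda^ja_{ij}$ of $\bR_{>0}$ on $\bA$, and the unit sphere is a cross-section for the action on $\bA\setminus0$. At a given point of this sphere some $P_i$ differs from $y_i^{d_i}$. There are two cases.

Suppose first that this $P_i$ has two distinct roots. By the implicit function theorem, a factorization $P_i=P'P''$ into coprime monic polynomials of lower degree extends smoothly to nearby points of the sphere. By rescaling it extends to an invariant open set $W\subseteq\bA\setminus0$. The coefficients of $P'$ and $P''$ are homogeneous of positive degree for the action. So, after shrinking $W$, they give bounded moderate functions on $(a^{-1}W,w')$. The mapping cones of $P'$, $P'P''$ and $P''$ form an exact triangle, whence an exact sequence
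$$
H^l(\ldots,P',\ldots)\to H^l(\ldots,P_i,\ldots)\to H^l(\ldots,P'',\ldots).
$$
With values in $\cS(a^{-1}W,w')$ the outer terms vanish by induction, and so does the middle one.

Otherwise $P_i=(y_i-\zeta)^{d_i}$ with $\zeta\neq0$, and $\zeta\notin\bR$ if $y_i$ is real. For a small invariant neighborhood $W$ we then have $|P_i|\geq C|a|^N$ on $a^{-1}W$, for all real $y_i$, or at $y_i=0$ if $y_i$ is formal. So $P_i$ acts invertibly on $\cS(a^{-1}W,w')$, and the cohomology vanishes again.

Finitely many such sets $W_\nu$ cover $\bA\setminus0$. Let $\chi_\nu$ be an invariant partition of unity subordinate to them. The functions $\chi_\nu(a)$ are moderate on $(V',w')$. If a cocycle equals $Du_\nu$ over $a^{-1}W_\nu$ for each $\nu$, then it equals $D\sum_\nu\chi_\nu(a)u_\nu$.
\end{proof}

\begin{proposition}\label{prop:depth}
If $\codim_o\omega\geq c\geq1$, there are a neighborhood $U_0$ of $o$ and $P_1,\ldots,P_c\in I\cdot R(U_0)$ such that $H^l(P;R(U))=0$ for all $l<c$ and all open $U\subseteq U_0$.
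\end{proposition}

\begin{proof}
If the codimension is infinite, take $P_i=1$. Otherwise regard $(x,p)$ as linear coordinates on a vector space $Z$. By Borel's lemma, $R(U)$ is the ring of infinite jets along $U\subseteq X=\{p=0\}$ of smooth functions on $Z$. Lift the $\Delta_i$ to smooth functions, and let $\tilde I$ be the ideal they generate in the ring $\mathcal E$ of smooth germs at $0\in Z$.

The Taylor series of $\tilde I$ form an ideal of height at least $c$. Choosing linear forms successively outside minimal primes, we find a subspace $L\subseteq Z$ of dimension $c$ on which this ideal has finite colength. Choose a basis of $Z$ that contains bases of $L$ and of $X$. This gives linear coordinates $(y_1,\ldots,y_c,v)$, divided as $y=(y',y'')$ and $v=(v',v'')$, such that
$$
L=\{v=0\},\qquad X=\{y''=0,\ v''=0\}.
$$
By Nakayama's lemma, $\mathcal E/(\tilde I+(v))$ is finite dimensional. The preparation theorem \cite[Ch.~V]{Mal0} then says that $\mathcal E/\tilde I$ is finitely generated over the smooth germs in $v$. By the Cayley--Hamilton theorem, $\tilde I$ contains a monic polynomial $P_i$ in $y_i$ with coefficients smooth in $v$, for each $i$. The jets of the $P_i$ along $X$ lie in $I\cdot R(U_0)$ for small $U_0$.

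Now $R(U)=C^\infty(U)[[y'']][[v'']]$. Solving order by order in $v''$, it suffices to treat the polynomials $P_i|_{v''=0}$ acting on $C^\infty(U)[[y'']]$. Lemma~\ref{lem:monic}, with $V$ a small ball in the variables $v'$ and $w=1$, shows that compactly supported cocycles of degree $l<c$ are coboundaries. We may take real parts, since the $P_i$ are real. As $D$ is $C^\infty(U)$-linear, cutoff functions and a locally finite partition of unity give the same for all cocycles.
\end{proof}

\subsection{Division of forms}

From now on $U\subseteq U_0$. Introduce variables $t_1,\ldots,t_q$ with $|t_a|=k_a$. Let $\cA^l_j$ be the space of polynomials homogeneous of order $j$ in $t$ with coefficients in $\hO^l(U)$, and let $\cA^l=\prod_j\cA^l_j$. The odd derivation
$$
\kappa=\sum_a\omega_a\frac{\partial}{\partial t_a}:\cA^l_j\to\cA^{l+1}_{j-1}
$$
is $R(U)$-linear and satisfies $\kappa^2=0$. Its image in $\cA^\bullet_0$ is $(\omega)$.

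\begin{proposition}\label{prop:division}
Suppose that $\codim_o\omega\geq c$, and let $0\leq l<c$.
\begin{itemize}
\item[(a)] The module $\hO^l(U)/(\omega)$ has no nonzero torsion elements.
\item[(b)] For $j\geq1$, the kernel of $\kappa$ on $\cA^l_j$ is $\kappa\cA^{l-1}_{j+1}$, where $\cA^{-1}=0$.
\item[(c)] If $c\geq2$, then elements $g_i\in R(U)[\Delta_i^{-1}]$ that agree in all $R(U)[(\Delta_i\Delta_j)^{-1}]$ come from a unique element of $R(U)$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue as in the acyclicity lemma of Peskine and Szpiro \cite{PS}. Take $P$ from Proposition~\ref{prop:depth}, and say that a module $E$ has depth at least $m$ if $H^i(P;E)=0$ for $i<m$. Free modules of finite rank have depth at least $c$. A nonzero torsion element has a nonzero multiple killed by $I$, so a module of depth at least $1$ has no torsion.

We show by induction on $l$ that $E^l_j=\cA^l_j/\kappa\cA^{l-1}_{j+1}$ has depth at least $c-l$ for all $j\geq0$. This is clear for $l=0$. Suppose it holds for some $l<c$, and let $j\geq1$. After inverting a minor, Lemma~\ref{lem:generic}(a) provides a derivation that sends $\omega_a$ to $t_a$ and kills the functions and all other generators. Its anticommutator with $\kappa$ counts the factors $t_a$ and $\omega_a$, and is therefore invertible on the localization of $\cA^l_j$. So the kernel of $\kappa:E^l_j\to\cA^{l+1}_{j-1}$ is torsion, hence zero. The long exact sequence of
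$$
0\to E^l_j\to\cA^{l+1}_{j-1}\to E^{l+1}_{j-1}\to0
$$
completes the induction. Along the way we proved (b), and (a) is the absence of torsion in $E^l_0$.

For (c), let $\Gamma$ be the module of compatible families $(g_i)$. It contains $R(U)$, and the quotient is torsion. Since localization is exact, $H^0(P;\Gamma)=0$. As $H^1(P;R(U))=0$, the quotient has depth at least $1$, so it vanishes.
\end{proof}

Since $\kappa$ and the $\Delta_i$ are homogeneous, these statements pass to homogeneous components. They also pass to germs at $o$.

\section{The Frobenius theorem}

In this section we prove that involutive systems with singular codimension at least $3$ and constant body rank are integrable. The first step is to construct a Godbillon--Vey sequence, which we record as a differential on $\cA^\bullet$. Below, $d$ acts only on the coefficients of a series in $t$.

\begin{lemma}\label{lem:GV}
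Let $\omega$ be involutive with $\codim_o\omega\geq3$. Then $d\omega_a\in(\omega)$, and there are $\lambda_a\in\cA^1$ of degree $k_a$, with $\lambda_a|_{t=0}=\omega_a$, such that
$$
\delta=d+\sum_a\lambda_a\frac{\partial}{\partial t_a}\qquad\text{satisfies}\qquad\delta^2=0 .
$$
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:generic}(b) and Proposition~\ref{prop:division}(a). For any choice of the $\lambda_a$ we have $\delta^2=\sum_b(\delta\lambda_b)\,\partial/\partial t_b$, so we must arrange that $\delta\lambda_a=0$.

Suppose that the $\lambda_a$ have been chosen up to order $j$ in $t$, with $\delta\lambda_a\in(t)^j$ for all $a$. For $j=0$ this holds with $\lambda_a=\omega_a$. Let $\rho_a\in\cA^2_j$ be the term of order $j$ of $\delta\lambda_a$. If $j=0$, then $\rho_a=d\omega_a$ lies in the image of $\kappa$. If $j\geq1$, then
$$
\delta(\delta\lambda_a)=\sum_b(\delta\lambda_b)\frac{\partial\lambda_a}{\partial t_b}\in(t)^j .
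$$
The term of order $j-1$ on the left is $\kappa\rho_a$. So $\kappa\rho_a=0$, and $\rho_a$ lies in the image of $\kappa$ by Proposition~\ref{prop:division}(b). In both cases write $\rho_a=-\kappa\mu_a$, with $\mu_a\in\cA^1_{j+1}$ of degree $k_a$. After replacing each $\lambda_a$ by $\lambda_a+\mu_a$, we have $\delta\lambda_a\in(t)^{j+1}$.
\end{proof}

\begin{theorem}[Frobenius theorem with singularities]\label{thm:main}
Let $\omega$ be an involutive Pfaffian system on a $\bZ$-graded manifold, with body rank $r$ and $\codim_o\omega\geq3$. Order the generators so that $k_1=\cdots=k_r=0$. Then there are a neighborhood $U$ of $o$ and functions $f_a$ of degree $k_a$ over $U$ such that
$$
\cP|_U=\langle df_1,\ldots,df_q\rangle,\qquad \cD|_U=\{X\mid X(f_1)=\cdots=X(f_q)=0\}.
$$
On the body, $(f_1,\ldots,f_r)$ is a submersion onto an open set $U_s\subseteq\bR^r$, and the other $f_a$ vanish. Every homogeneous function over $U$ annihilated by $\cD$ equals $\phi(f_1,\ldots,f_q)$ for a unique homogeneous $\phi$ that is smooth on $U_s$ in the first $r$ arguments and a formal power series in the others.
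\end{theorem}

\begin{proof}
By Lemma~\ref{lem:GV}, the pullbacks of the $\omega_a$ to $M$ generate a differential ideal. The classical Frobenius theorem gives coordinates $x=(s,u)$ on a box $U=U_s\times U_u$ in which these pullbacks span $\langle ds_1,\ldots,ds_r\rangle$. Forms of nonzero degree pull back to zero. After recombining the generators of degree zero, we may assume that $\omega$ pulls back to the column
$$
\nu=(ds_1,\ldots,ds_r,0,\ldots,0).
$$
Put $s_a=0$ for $a>r$, and take $\delta$ from Lemma~\ref{lem:GV}.

Give \emph{weight} one to $\xi$, $d\xi$, $t$ and $ds$, and weight zero to $C^\infty(U)$ and $du$. Each $\cA^l$ is the product of its weight components. By our normalization all terms of $\lambda_a$ have positive weight, so $\delta$ does not lower weights. Its weight-preserving part $\delta_0$ is a derivation with $\delta_0^2=0$. It acts on $C^\infty(U)$ as the differential $d_u$ in the variables $u$, it sends $\xi$ to $d\xi$, and it kills $d\xi$, $ds$ and $du$. In matrix notation,
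$$
\delta_0t=\nu+B\,d\xi+\gamma\,\xi+\eta\,t .
$$
Here $B$ has entries in $C^\infty(U)$, the entries of $\gamma$ and $\eta$ are $C^\infty(U)$-combinations of the $du$, and all three matrices only connect variables of equal degree. For $t'=t-B\xi$ we get $\delta_0t'=\nu+\gamma'\xi+\eta t'$, with $\gamma'$ of the same kind as $\gamma$. Then
$$
0=\delta_0^2t'=(d_u\gamma'-\eta\gamma')\,\xi-\gamma'\,d\xi-\eta\nu+(d_u\eta-\eta\eta)\,t',
$$
and comparing coefficients gives
\begin{equation}\label{eq:flat}
\gamma'=0,\qquad\eta\nu=0,\qquad d_u\eta=\eta\eta .
\end{equation}
By the last equation there is an invertible matrix $G$ over $C^\infty(U)$, block diagonal with respect to degrees, with $d_uG=-G\eta$ and $G|_{u=0}=1$. By the second equation $G\nu$ does not depend on $u$, so $G\nu=\nu$. The variables $\tau=Gt'$ therefore satisfy
$$
\delta_0\tau=\nu .
$$
Thus $\delta_0$ is the de Rham differential in the variables $u,\xi,\tau_1,\ldots,\tau_r$, with $ds_a$ as the differential of $\tau_a$ and with $s,\tau_{r+1},\ldots,\tau_q$ as parameters. The Poincar\'e lemma gives, weight by weight,
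\begin{equation}\label{eq:H}
H^0(\delta_0)=C^\infty(U_s)[[\tau_{r+1},\ldots,\tau_q]],\qquad H^1(\delta_0)=0 .
\end{equation}

All terms of $\delta(s_a-\tau_a)$ have weight at least $2$. If $F\in\cA^0$ and $\delta F$ starts in weight $j$, then its part of weight $j$ is $\delta_0$-closed. By \eqref{eq:H} it can be cancelled by adding to $F$ a term of weight $j$. In this way we obtain $F_a\in\cA^0$ of degree $k_a$ with
$$
\delta F_a=0,\qquad F_a=s_a-\tau_a+(\text{terms of weight}\geq2).
$$
Let $f_a=F_a|_{t=0}$. This is a function of degree $k_a$ on $\cM$ that restricts to $s_a$ on the body. Setting $t=0$ in $\delta F_a=0$ gives
\begin{equation}\label{eq:df}
df_a=-\sum_b\omega_b\,\frac{\partial F_a}{\partial t_b}\Big|_{t=0}.
\end{equation}
Modulo $(\xi)$ the matrix $(\partial F_a/\partial t_b)|_{t=0}$ equals $-G$, so it is invertible by a geometric series. Hence the $df_a$ generate $\cP$, and the description of $\cD$ follows.

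Now let $g$ be a homogeneous function annihilated by $\cD$. By Lemma~\ref{lem:generic}(b) and Proposition~\ref{prop:division}(a), $dg$ lies in the image of $\kappa$. So $g$ has an extension $F\in\cA^0$ with $\delta F\in(t)$. If $\delta F\in(t)^j$ with $j\geq1$, then its term of order $j$ is $\kappa$-closed. By Proposition~\ref{prop:division}(b) it can be cancelled by adding to $F$ a term of order $j+1$. We may therefore assume that $\delta F=0$.

For $\phi$ as in the statement, $\phi(F_1,\ldots,F_q)$ is defined by Taylor expansion at $(s,0)$, and it is $\delta$-closed by the chain rule. Its term of lowest weight is that of $\phi(s,-\tau_{r+1},\ldots,-\tau_q)$. By \eqref{eq:H}, the term of lowest weight of any $\delta$-closed element of $\cA^0$ has this form. Successive subtraction gives $F=\phi(F_1,\ldots,F_q)$ for some $\phi$, and so $g=\phi(f_1,\ldots,f_q)$.

Finally, suppose that $\phi(f_1,\ldots,f_q)=0$. Then $\phi(F_1,\ldots,F_q)$ lies in $(t)$, and its term of lowest order in $t$ is $\kappa$-closed. Proposition~\ref{prop:division}(b) with $l=0$ gives $\phi(F_1,\ldots,F_q)=0$, and looking at the lowest weight we get $\phi=0$.
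\end{proof}

The empty singular locus gives back \cite[Thm.~6.4]{BCM} and \cite[Thm.~2.8]{SV}.

\begin{corollary}\label{cor:regular}
A regular involutive distribution on a $\bZ$-graded manifold is locally spanned by coordinate vector fields.
\end{corollary}

\begin{proof}
Apply the theorem to Example~\ref{ex:regular}. The $df_a$ are independent at $o$, so the inverse function theorem \cite{Vys} completes the $f_a$ to a coordinate system. Then $\cD$ is spanned by the derivatives along the other coordinates.
\end{proof}

\begin{remark}[Local quotients]
On an $\bN$-manifold the forms of degree zero are forms on $M$. Under the hypotheses of the theorem there are exactly $r$ of them, since otherwise $I$ would vanish near $o$. So $k_a>0$ for $a>r$, and $\phi$ is polynomial in the corresponding arguments. The theorem then says that the $\cD$-invariant functions are the functions on an $\bN$-manifold with body $U_s$. The local quotient is thus smooth, and all the singularities of $\cD$ come from the quotient map. \hfill$\diamond$
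\end{remark}

\section{The optimal codimension}

In this section we determine when the number $3$ in Theorem~\ref{thm:main} can be lowered. Order the generators of a system of body rank $r$ so that $k_1=\cdots=k_r=0$, and call $(r;k_{r+1},\ldots,k_q)$ its \emph{type}. We assume that $q>r$, since otherwise the system is regular. For $B\subseteq\{r+1,\ldots,q\}$ write $k_B=\sum_{b\in B}k_b$.

\begin{definition}
A type is \emph{resonant} if $k_a=k_B$ for some $a\in\{1,\ldots,q\}$ and some $B$ with $|B|\geq2$. It is \emph{special} if $k_{r+1},\ldots,k_q$ are all odd and, in addition, either $r\leq1$ or the type is not resonant.
\end{definition}

\begin{example}[Resonance]\label{ex:resonant}
Suppose that $r\geq2$, that $k_{r+1},\ldots,k_q$ are odd, and that $k_a=k_B$ with $|B|\geq2$. If $a\in B$, then $B\setminus\{a\}$ has sum zero and hence at least two elements. So we may assume that either $k_B=0$, or $a>r$ and $a\notin B$. Let $l=|B|$.

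Take coordinates $x,y$ of degree zero, and $\theta_b,\theta_b'$ of degree $k_b$ for $b\in B$. If $k_B\neq0$, take one more coordinate $e$ of degree $k_B$. If $k_B=0$, let $e$ denote $x$. Put
$$
\zeta_b=x\theta_b+y\theta'_b,\qquad\Pi=\prod_{b\in B}\theta_b,\qquad\alpha=\sum_{b\in B}d\theta'_b\,\frac{\partial\Pi}{\partial\theta_b}.
$$
Consider the list of functions $x,y,\zeta_b,e$, without repetition. Our system consists of their differentials, with $de$ replaced by $de+\alpha$. It has body rank $2$ and singular ideal $(x,y)^l$, of height $2$.

Over $\{y\neq0\}$ the function $\tilde e=e-x\Pi/y$ satisfies
$$
d\tilde e\equiv de+\alpha+(l-1)\,y^{-1}dx\,\Pi\pmod{dy,\ d\zeta_b}.
$$
The last term is a multiple of $dx$, and also of $dx+\alpha$ because $\alpha\Pi=0$. So over $\{y\neq0\}$ the system is generated by the differentials of the list with $e$ replaced by $\tilde e$. By density, the system is involutive.

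Let $f$ be a homogeneous function near the origin with $df\in\cP$. Over $\{y\neq0\}$ the modified list and the $\theta_b$ are coordinates, so $f$ is a function $\phi$ of the modified list. Since $\Pi^2=0$, we get $f=\phi-(x\Pi/y)\,\partial\phi/\partial e$, where the right side is evaluated on the original list. Let $\psi(x,y)$ be the coefficient of $\prod\zeta_b$ in $\phi$, and let $g(x,y)$ be the restriction of $\partial f/\partial e$ to the body. The coefficients of $\prod\theta_b$ and $\prod\theta'_b$ in $f$ are
$$
x^l\psi-gx/y\qquad\text{and}\qquad y^l\psi .
$$
Both are smooth at the origin, so $g\,xy^{l-1}\in(x^l,y^l)$. This forces $g(0)=0$. Thus the coefficient of $de$ in every exact form in $\cP$ vanishes at the origin, and the system is not integrable. \hfill$\diamond$
\end{example}

For special types we need a relative Poincar\'e lemma. We work with germs at $o$, in coordinates $(s,u,p,\theta)$ with $s=(s_1,\ldots,s_r)$. The \emph{$\theta$-order} of a monomial is the number of its factors $\theta$ and $d\theta$. Let $\Omega_\ev$ be the complex of forms in the even coordinates, taken modulo $(ds)$. It satisfies $H^1(\Omega_\ev)=0$, by the formal Poincar\'e lemma in $p$ and the classical one in $u$. Consider functions of degrees $k_a$ of the form
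\begin{equation}\label{eq:fbar}
\bar f_a=s_a\quad(a\leq r),\qquad\bar f_a=\sum_iA_{ai}(s,u,p)\,\theta^i\quad(a>r).
\end{equation}
The singular ideal of the system $d\bar f$ is generated by the maximal minors $\Delta_i$ of $A$.

\begin{lemma}\label{lem:poincare}
Suppose that the type is special and $\codim_od\bar f\geq2$. Let $\alpha$ be a $1$-form of degree $k_a$, for some $a$, and of $\theta$-order $l\geq2$. If $d\alpha$ is torsion modulo $(d\bar f)$, then $\alpha\equiv dg$ modulo $(d\bar f)$ for a function $g$ of the same degree and $\theta$-order.
\end{lemma}

\begin{proof}
All choices below are homogeneous for both the degree and the $\theta$-order. Let $\cC$ be the complex of forms modulo $(d\bar f)$. Let $\cB$ be the direct sum of copies $\Omega_\ev\,\bar f^B$ of $\Omega_\ev$, indexed by $B\subseteq\{r+1,\ldots,q\}$. Interpreting $\bar f^B$ as $\prod_{b\in B}\bar f_b$ gives a chain map $\cB\to\cC$.

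After inverting $\Delta_i$, we can use as odd coordinates the $\bar f_b$ with $b>r$, together with a subset $\theta'$ of the $\theta$. Hence
$$
\cC[\Delta_i^{-1}]=\cB[\Delta_i^{-1}]\otimes\bR[\theta',d\theta']
$$
as complexes. The form $\alpha$ is closed in this complex. By the Poincar\'e lemma in $\theta'$, we can write $\alpha=dg_i+\beta_i$ with $\beta_i\in\cB^1[\Delta_i^{-1}]$ closed. After inverting $\Delta_i\Delta_j$, the form $d(g_i-g_j)=\beta_j-\beta_i$ does not involve $d\theta'$. Therefore
$$
g_i-g_j=\sum_{|B|=l}\gamma^B_{ij}\,\bar f^B,\qquad\beta_j-\beta_i=\sum_{|B|=l}d\gamma^B_{ij}\,\bar f^B,
$$
with $\gamma^B_{ij}\in\Omega^0_\ev[(\Delta_i\Delta_j)^{-1}]$ of degree $k_a-k_B$. Each $\gamma^B$ is a \v{C}ech $1$-cocycle. Derivations act on the \v{C}ech complex, and the second equation shows that the class $[\gamma^B]$ is killed by all $\partial/\partial u$ and $\partial/\partial p$.

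We claim that $[\gamma^B]=0$. The class is killed by the vector field $\sum|p|\,p\,\partial/\partial p$, which acts on it as multiplication by $k_a-k_B$. This proves the claim if the type is not resonant.

Suppose instead that $r\leq1$. By the Leibniz rule, the annihilator of $[\gamma^B]$ is stable under $\partial/\partial u$ and $\partial/\partial p$. It contains a power of each $\Delta_i$, since inverting $\Delta_i$ kills \v{C}ech cohomology in positive degrees. An ideal of height at least $2$ is not contained in $(s)$, so some $\Delta_i$ has nonzero Taylor series on $\{s=0\}$. So do its powers. Hence the annihilator contains a homogeneous germ with nonzero value at $o$, which is a unit. This proves the claim.

Write $\gamma^B_{ij}=\gamma^B_i-\gamma^B_j$. Subtract $\sum\gamma^B_i\bar f^B$ from $g_i$, and add its differential to $\beta_i$. Now the $g_i$ agree with each other, and so do the $\beta_i$. By Proposition~\ref{prop:division}(c) they come from a function $g$ and an element $\beta\in\cB^1$. The elements $d\beta\in\cB^2$ and $\alpha-dg-\beta\in\cC^1$ are torsion, so they vanish by Proposition~\ref{prop:division}(a) in form degrees $0$ and $1$. Since $H^1(\cB)=0$, the lemma follows.
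\end{proof}

\begin{theorem}\label{thm:optimal}
Fix a type, and let $c=2$ if it is special and $c=3$ otherwise. Every involutive system of this type with singular codimension at least $c$ is integrable. There is an involutive system of this type with singular codimension $c-1$ that is not integrable. If $k_{r+1},\ldots,k_q$ are positive, this system can be found on an $\bN$-manifold.
\end{theorem}

\begin{proof}
We start with the counterexamples. If some $k_a$ with $a>r$ is even, take Example~\ref{ex:low} in that degree. If the type is special, take Example~\ref{ex:low} in degree $k_q$. In the remaining case take Example~\ref{ex:resonant}. To reach the prescribed type, add new coordinates and their differentials. For each further generator of degree zero with index $a>r$, add instead $d(pp')$, with new coordinates $p,p'$ of degrees $2$ and $-2$. This only occurs when $c=3$. These additions change neither the singular codimension nor the argument for involutivity. If the enlarged system were integrable, setting the new coordinates to zero would show that the original one is.

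By Theorem~\ref{thm:main}, it remains to integrate an involutive system $\omega$ of special type with $\codim_o\omega\geq2$. We do this by induction on the $\theta$-order.

\smallskip
\noindent\emph{Order zero.} On the submanifold $\{\theta=0\}$ the forms of odd degree pull back to zero, and $\omega_1,\ldots,\omega_r$ pull back to a regular system $\omega'$. By Lemma~\ref{lem:generic}(b), each $d\omega'_a$ is torsion in the free module of $2$-forms modulo $(\omega')$, hence zero there. By Corollary~\ref{cor:regular} we may change the even coordinates and the first $r$ generators so that
$$
\omega_a=ds_a+(\text{terms of $\theta$-order}\geq2),\qquad a\leq r .
$$

\noindent\emph{Order one.} Let $\sigma$ be the column of the terms of $\theta$-order one of $\omega_{r+1},\ldots,\omega_q$. Let $A$ be the matrix of coefficients of $d\theta$ in $\sigma$. Its maximal minors $\Delta_i$ generate $I$. We compute modulo $(ds)$.

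By Lemma~\ref{lem:generic}(b), $d\sigma=\eta_i\sigma$ for a matrix $\eta_i$ over $\Omega^1_\ev[\Delta_i^{-1}]$. The coefficients of $d\theta$ in this equation determine $\eta_iA$, and hence $\eta_i$. So the $\eta_i$ are compatible, and by Proposition~\ref{prop:division} we have $d\sigma=\eta\sigma$ for a matrix $\eta$ over $\Omega^1_\ev$. Differentiating gives $(d\eta-\eta\eta)A=0$, so $d\eta=\eta\eta$.

Replacing $\sigma$ by $G\sigma$ replaces $\eta$ by $(dG+G\eta)G^{-1}$. Let $E=\sum p\,\partial/\partial p$, and solve $E(G)=-G\,\iota_E\eta$ with $G|_{p=0}=1$ order by order in $p$. After this change $\iota_E\eta=0$, so $L_E\eta=\iota_E(\eta\eta)=0$. Thus $\eta$ is a flat connection along the variables $u$ on the body, and a second change makes $\eta=0$. Both changes are homogeneous.

Now $\sigma$ is closed modulo $(ds)$. Cartan's formula for $\sum\theta\,\partial/\partial\theta$ gives $\sigma\equiv d(A\theta)$ modulo $(ds)$, where $A$ is the new matrix of coefficients. After subtracting multiples of $\omega_1,\ldots,\omega_r$ from the other generators, we have $\omega_a=d\bar f_a+(\text{terms of $\theta$-order}\geq2)$ for all $a$, with $\bar f$ as in \eqref{eq:fbar}. The systems $\omega$ and $d\bar f$ have the same singular ideal.

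\smallskip
\noindent\emph{Higher orders.} Suppose that, for some $l\geq2$ and all $a$,
$$
\omega_a=df_a+\alpha_a+(\text{terms of $\theta$-order}>l),
$$
where $\alpha_a$ has $\theta$-order $l$ and $f_a-\bar f_a$ has $\theta$-order at least $2$. Invert a minor. In the notation of Lemma~\ref{lem:generic}(a), consider the automorphism that fixes the functions and the remaining $dz^i$ and sends $d\bar f_a$ to $\omega_a$. It carries $(d\bar f)$ onto $(\omega)$ and preserves terms of lowest $\theta$-order. Since $d\omega_a\in(\omega)$ after localization, $d\alpha_a$ is torsion modulo $(d\bar f)$.

Lemma~\ref{lem:poincare} gives $\alpha_a=dg_a+\sum_bh_{ab}\,d\bar f_b$, where the $h_{ab}$ have $\theta$-order at least $l-1$. Replace $f_a$ by $f_a+g_a$ and $\omega_a$ by $\omega_a-\sum_bh_{ab}\omega_b$. This is an invertible change of generators, and it raises $l$. The $\theta$-order of $1$-forms is bounded, so after finitely many steps $\omega_a=df_a$.
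\end{proof}

\section{Singularities on the body}

In this section $\cM$ is an $\bN$-manifold, and we no longer assume that the body rank is constant. The generators of degree zero of $\omega$ form a Pfaffian system $\omega^0$ on $M$. Laplace expansion shows that $I$ lies in the ideal generated by the maximal minors of $\omega^0$, so $\codim_o\omega^0\geq\codim_o\omega$. If $\omega$ is involutive and $\codim_o\omega\geq3$, then $(\omega^0)$ is a differential ideal by Lemma~\ref{lem:GV}.

For a system $\omega^0$ on $M$ that generates a differential ideal, let $\Omega_F$ be the complex of germs at $o$ of forms on $M$ modulo $(\omega^0)$. The following condition says that flat connections along $\omega^0$ have flat frames:
\begin{itemize}
\item[(H)] for every square matrix $\eta$ over $\Omega^1_F$ with $d\eta=\eta\eta$, there is an invertible matrix $G$ over $\Omega^0_F$ with $dG=-G\eta$.
\end{itemize}
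It holds for regular systems, and it fails for the system $dh$ of Example~\ref{ex:holonomy}.

\begin{theorem}\label{thm:body}
Let $\omega^0$ be an involutive Pfaffian system on an ordinary manifold $M$, with $\codim_o\omega^0\geq3$. The following are equivalent.
\begin{itemize}
\item[(a)] On every $\bN$-manifold with body $M$, every involutive system $\omega$ with $\codim_o\omega\geq3$ and degree zero part $\omega^0$ is integrable.
\item[(b)] The system $\omega^0$ is integrable and satisfies \textup{(H)}.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). Taking $\omega=\omega^0$ shows that $\omega^0$ is integrable. Given $\eta$ as in (H), lift it to a matrix of $1$-forms and add a column $e$ of coordinates of degree $1$. The system $(\omega^0,\,de-\eta e)$ generates a differential ideal and has the same singular ideal as $\omega^0$. So it is integrable. For a row $g$ of functions on $M$, the form $d(ge)$ belongs to this system exactly when $dg=-g\eta$ in $\Omega_F$. Looking at the coefficients of $de$, we see that the values at $o$ of such rows span the space of all rows. This gives $G$.

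Assume (b), and take $\lambda_a$ from Lemma~\ref{lem:GV}. Set to zero all the $t_b$ with $k_b=0$. For reasons of degree, this turns $\lambda_b$ into $\omega_b$ when $k_b=0$, and turns the other $\lambda_a$ into polynomials. Hence $\delta$ induces a differential on
$$
\Omega_F\otimes\bR[\xi,\,d\xi,\,t_a: k_a>0].
$$
On this complex we repeat the proof of Theorem~\ref{thm:main}. Give weight zero to $\Omega_F$ and weight one to $\xi$, $d\xi$ and $t$. Use the differential of $\Omega_F$ in place of $d_u$, and take $\nu=0$. As in \eqref{eq:flat} we get $\delta_0t'=\eta t'$ with $d\eta=\eta\eta$. Condition (H), applied in each degree, gives $\tau=Gt'$ with $\delta_0\tau=0$. It follows that $H^1(\delta_0)=H^1(\Omega_F)\otimes\bR[\tau]$. This vanishes, because (H) for $1\times1$ matrices expresses each closed element of $\Omega^1_F$ as $-d\log|G|$.

So $-\tau_a$ extends to a $\delta$-closed element $F_a$ of degree $k_a$. Only finitely many corrections are needed, since the weight is bounded in each degree. Equation \eqref{eq:df} now holds modulo $(\omega^0)$. Therefore $\cP$ is generated by $\omega^0$ and the $df_a$ with $k_a>0$. As $\omega^0$ is integrable, so is $\omega$.
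\end{proof}

We end with the analytic case, using Malgrange's theorem \cite{Mal2} in the following form. Let $\omega_1,\ldots,\omega_q$ be germs of holomorphic $1$-forms with $d\omega_a\wedge\omega_1\wedge\cdots\wedge\omega_q=0$ for all $a$. If the zero set of $\omega_1\wedge\cdots\wedge\omega_q$ has codimension at least $3$, then the module generated by the $\omega_a$ is generated by $q$ exact forms. By taking real and imaginary parts, a real analytic system satisfying these hypotheses is generated by differentials of real analytic functions.

\begin{corollary}\label{cor:analytic}
Let $\omega$ be an involutive Pfaffian system on an $\bN$-manifold, with real analytic coefficients in some chart. If $\codim_o\omega\geq3$, then near $o$ the module $\cP$ is generated by differentials of homogeneous functions with real analytic coefficients.
\end{corollary}

\begin{proof}
Replace $R(U)$ by $\bR\{x\}[[p]]$, where $\bR\{x\}$ is the ring of convergent series. This is a regular local ring with completion $\bR[[x,p]]$. So $I$ is the unit ideal or contains a regular sequence of length $3$, and this replaces Proposition~\ref{prop:depth}. The proofs of Lemma~\ref{lem:generic}, Proposition~\ref{prop:division}, Lemma~\ref{lem:GV} and the implication (b)$\Rightarrow$(a) above then apply to analytic germs without change. It remains to verify (b) for analytic germs.

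The system $\omega^0$ is integrable by Malgrange's theorem. Given an analytic $N\times N$ matrix $\eta$ as in (H), the same theorem applies to $(\omega^0,\,dy-\eta y)$ on the ordinary manifold $M\times\bR^N$. If $dF$ belongs to this system, then $d_xF+(\partial_yF)\,\eta y\in(\omega^0)$. Differentiating at $y=0$ shows that the row $g=\partial_yF|_{y=0}$ satisfies $dg=-g\eta$ in $\Omega_F$. Since such forms $dF$ generate the system, $N$ of these rows are independent at $o$. This proves (H).
\end{proof}

\end{document}
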